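\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Enumeration refined to arbitrary depth]
{Enumeration of alternating sign matrices\\ refined to arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Alternating sign matrices (ASMs) are counted with any numbers of first rows, last rows, first columns and last columns
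prescribed, and with arbitrary weights for generalized inversions and $-1$'s. The weighted number is shown to be one
coefficient of an explicit rational function, with one variable for each prescribed line. This function is a product of
elementary factors and a determinant whose order does not depend on the size of the ASMs. Behrend's quadratic relation,
which concerns one line at each boundary, is recovered from a determinant of order two. For unweighted ASMs, the four-sided
numbers are found to be integer linear combinations of one-sided numbers, giving a reduction suggested by Fischer.
It is also shown that the four boundaries of a large random ASM converge to independent GUE-corners processes, as predicted
by Gorin in the uniform case, for all weights with anisotropy parameter less than~$1$.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}
The enumeration of alternating sign matrices (ASMs) has advanced largely by prescribing more and more of the boundary.
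Mills, Robbins and Rumsey~\cite{MRR} conjectured formulae for the number of all ASMs of a given size, and for the number with
a given first row. The former was proved by Zeilberger~\cite{Zei1} and Kuperberg~\cite{Kup}, and the latter by
Zeilberger~\cite{Zei2}. Two boundary lines were prescribed by Stroganov~\cite{Str}, and three or four by Ayyer and
Romik~\cite{AR}. Behrend~\cite[Thm.~1]{Beh} found a quadratic relation which determines the enumeration with all four
boundary lines prescribed, and with weights $x$ and $y$ for generalized inversions and $-1$'s.

These results reach only one line into the matrix. Deeper refinements have been studied for one boundary, or for two
opposite boundaries, and the problem of prescribing several rows and several columns together was raised by
Fischer~\cite{Fis12}.

In this paper, that problem is solved for all depths on all four sides, and for all $x$ and $y$. The prescribed part of
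the matrix will be called a frame. Theorem~\ref{main} gives the weighted number of ASMs with a given frame as a
coefficient of a rational function, and Theorem~\ref{det} evaluates this function by a determinant built from
singly-refined generating functions. Both the number of variables and the order of the determinant are bounded by the
number of lines in the frame, however large the matrices are. Behrend's relation is the instance of Theorem~\ref{det} which
belongs to depth one. In physical terms, the theorems express the partition function of the six-vertex model on a rectangle,
with any fixed boundary conditions, through one-point boundary functions for domain-wall boundary conditions (DWBC).

The idea of the proof is as follows. A spectral parameter is attached to each line of the frame. The lines along one side
then produce a Bethe wave function, and an orthogonality relation for such functions selects one configuration. The
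difficulty is that the lines of adjacent sides cross, so the four wave functions are coupled through the corners.
This is overcome by measuring all positions clockwise. A nonzero entry in a corner then forces a high power of a
variable of the preceding side. Hence, each side removes one corner from the coefficient under consideration, and the
remaining sum factorizes.

The joint behaviour of the four sides for large matrices is also determined. Gorin~\cite{Gor} proved that one side
of a uniformly random ASM converges to the GUE-corners process, and predicted that the four limits are independent.
Theorem~\ref{limit} confirms this for all weights with $\Delta<1$, where $\Delta=(x+1-y)/(2\sqrt x)$. Independence fails
for $\Delta\ge1$.

Definitions are collected in Section~\ref{defs}, and earlier work is described in Section~\ref{prev}. The results are
stated in Section~\ref{results}, with the longer proofs postponed to Section~\ref{proofs}.

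\section{Definitions and basic properties}\label{defs}
\subsection{Statistics}
Let $\ASM(n)$ be the set of $n\times n$ matrices in which each row and column has sum~$1$, and each partial row and column
sum is $0$ or~$1$. A row or column will be called a line. For $A\in\ASM(n)$, let
\[
\nu(A)=\sum_{i<i',\ j'\le j}A_{ij}A_{i'j'},\qquad \mu(A)=\text{number of $-1$'s in $A$}.
\]
A zero entry has \emph{type $a$} if the sum of the entries above it equals the sum of the entries to its left, and
\emph{type $b$} otherwise. There are $2\nu(A)$ zeros of type $a$ (see~\cite[Secs.~3.5 \& 5.2]{Beh}). The types are preserved
by transposition and by a half-turn, and are interchanged by a quarter-turn.

\subsection{Frames}\label{frames}
In this section, frames are defined, and reduced to a standard form.

Number the top, right, bottom and left sides by $s=1,2,3,4$, with $s$ read modulo~$4$. A \emph{depth} is a quadruple
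$(k_1,k_2,k_3,k_4)$ of nonnegative integers such that
\[
\ell_1=\ell_3=n-k_2-k_4\qquad\text{and}\qquad\ell_2=\ell_4=n-k_1-k_3
\]
are positive. \emph{Strip $s$} of $A\in\ASM(n)$ consists of the $k_s$ lines nearest and parallel to side~$s$. The union of the
strips is the \emph{frame}, and the remaining $\ell_2\times\ell_1$ matrix is the \emph{core}. The intersection of strips $s$
and $s+1$ is \emph{corner block $s$}, and the part of strip $s$ outside the corner blocks is \emph{side block $s$}.

Label the lines perpendicular to side $s$, in the clockwise order in which they meet that side, by
$-k_{s-1},\ldots,\ell_s+k_{s+1}-1$. Thus, those which pass through the core have labels $0,\ldots,\ell_s-1$. Exactly $k_s$
of the perpendicular lines have sum $1$ within strip $s$, and the others have sum~$0$. The labels of the former make up
the \emph{exit set} $E_s$. Then
\begin{equation}\label{corner}
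\text{corner block $s$ is zero}\iff E_s\cap[\ell_s,\infty)=\emptyset\iff E_{s+1}\cap(-\infty,0)=\emptyset.
\end{equation}
Indeed, the size of each of these intersections is the sum of the entries of the block. The sums over rectangles based at the
relevant corner of $A$ are nonnegative, and weakly increase with the rectangle. So if the sum over the block vanishes,
then so do the sums over all smaller rectangles, and hence all entries of the block.

For a frame $F$, let $Z(F)$ be the sum of $x^{\nu(A)}y^{\mu(A)}$ over all ASMs with frame $F$. Given sets
\begin{equation}\label{K}
K_s=\{p_{s1}<\cdots<p_{sk_s}\}\subseteq\{0,\ldots,\ell_s-1\},\qquad s=1,2,3,4,
\end{equation}
the \emph{reduced frame} associated with $K=(K_1,K_2,K_3,K_4)$ is that in which the $i$th line from side $s$ has a $1$ at
label $p_{si}$, and zeros elsewhere. For this frame, $Z(F)$ will be written as $Z_n[K]$.

Now let $F$ be the frame of any ASM, and put $K_s=E_s\cap[0,\ell_s)$. The possible cores, and the types of their zeros,
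depend only on the dimensions of the core and on $K$. Summing the entries of a core by rows and by columns shows that
$\ell_2+|K_1|+|K_3|=\ell_1+|K_2|+|K_4|$. Call this number $n'$. The reduced frame $F'$ of size $n'$ associated with $K$ has
depths $|K_s|\le k_s$, and has the same cores as $F$. Therefore,
\begin{equation}\label{reduce}
Z(F)=x^{(N_a(F)-N_a(F'))/2}\,y^{\mu(F)}\,Z_{n'}[K],
\end{equation}
where $\mu(F)$ and $N_a(F)$ count the $-1$'s and the zeros of type $a$ in $F$, both of which can be read from $F$ alone.
It is thus enough to treat reduced frames.

\subsection{Generating functions}\label{gf}
The unrefined and singly-refined generating functions are
\[
Z_n=\sum_{A\in\ASM(n)}x^{\nu(A)}y^{\mu(A)},\qquad Z_n(z)=\sum_{A\in\ASM(n)}x^{\nu(A)}y^{\mu(A)}z^{\rho(A)},
\]
where $\rho(A)$ counts the zeros before the $1$ in the first row, and $Z_0=1$. Put $t=x^{1/2}$, and
\begin{gather*}
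S(z,z')=1+(y-x-1)z+xzz',\qquad S^*(w,w')=1+\frac{(y-x-1)w+ww'}{x},\\
\alpha(z,w)=z+\frac{(z-1)(w-1)}{y},\qquad \beta(z,w)=w+\frac{x(z-1)(w-1)}{y},\\
\gamma(z,w)=\frac xy\,S(z,z)\,S^*(w,w).
\end{gather*}
Attach a variable to each line. Give an entry with row variable $z$ and column variable $w$ the weight
\begin{equation}\label{weights}
t\,\alpha(z,w),\qquad\beta(z,w),\qquad\gamma(z,w)\qquad\text{or}\qquad1,
\end{equation}
according as it is a zero of type $a$, a zero of type $b$, a $-1$ or a $1$. At $z=w=1$, these weights are $t$, $1$, $y$
and~$1$. The weight of a matrix is the product of the weights of its entries.

Let $P_n(\z;\w)$ be the total weight of $\ASM(n)$, for lists $\z$ and $\w$ of row and column variables. This polynomial is
symmetric in each list (see~\eqref{IK}). A list with fewer than $n$ terms is understood to be completed by $1$'s. For
example,
\begin{equation}\label{special}
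P_n(1;1)=Z_n,\qquad P_n(z;1)=Z_n(z),\qquad P_n(1;w)=w^{n-1}Z_n(1/w).
\end{equation}

Replacing $(x,y)$ by $(1/x,y/x)$ interchanges $S$ and $S^*$. If $z$ and $w$ are also interchanged, then $t\alpha$, $\beta$
and $\gamma$ become $\beta/t$, $\alpha$ and $\gamma/x$. This gives the following \emph{rotation rule}. If a matrix is given a
quarter-turn, with each line keeping its variable, and $(x,y)$ is replaced by $(1/x,y/x)$, then its weight is divided by $t^e$,
where $e$ is the number of zeros plus twice the number of $-1$'s. Note that $e$ is the number of entries minus their sum. In
particular,
\begin{equation}\label{rotate}
P_n(\z;\w)=x^{n(n-1)/2}\,\bigl(P_n(\w;\z)\big|_{(x,y)\to(1/x,\,y/x)}\bigr).
\end{equation}

Finally, let $V(\z)=\prod_{i<j}(z_j-z_i)$. When the arguments of $\alpha$, $\beta$ or $S$ are two lists, the product over
all pairs, with one term from each list, is meant.

\section{Previously-known and related results}\label{prev}
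In this section, the results closest to those of this paper are summarized.

\subsection{At most one line at each boundary}
Explicit determinants for $Z_n$, $Z_n(z)$ and the generating function for two opposite boundaries were obtained by Behrend,
Di Francesco and Zinn-Justin~\cite{BDZ1,BDZ2}. See also Han and Yang~\cite{HY} for a recent doubly-refined formula.
Depth $(1,1,1,1)$ was treated by Ayyer and Romik~\cite{AR} for $x=y=1$, and by Behrend~\cite{Beh} for all $x$ and~$y$.
The weights~\eqref{weights} extend those of~\cite{Beh}, and the function $Y_n$ of~\cite[Sec.~5.7]{Beh} satisfies
\begin{equation}\label{Y}
P_n(z_1,z_3;z_2,z_4)=y^{-4}(z_2z_4)^{n-1}\,Y_n(x,y;z_1,1/z_2,z_3,1/z_4).
\end{equation}

\subsection{Several lines at a boundary}
For $x=y=1$, depth $(2,0,0,0)$ was studied by Fischer and Romik~\cite{FR} and by Karklinsky and Romik~\cite{KR}, and depth
$(k_1,0,k_3,0)$ by Fischer~\cite{Fis11}. Fischer~\cite{Fis12} then related depth $(1,1,0,1)$ linearly to depth $(2,0,1,0)$, and
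suggested that all four-sided enumerations might be reducible to ones in which only rows are prescribed.

For general weights, Colomo and Pronko~\cite{CP12} obtained a contour integral formula which amounts to
Theorem~\ref{main} for depth $(k,0,0,0)$. See also Colomo, Di Giulio and Pronko~\cite{CDP}. No corner blocks occur in that case. The
case $l=0$ of~\eqref{Pdet} is likewise due to Colomo and Pronko~\cite{CP08} (see also~\cite[Sec.~3.5]{Beh}).
Baxter~\cite{Bax87} gave a formula for arbitrary fixed boundary conditions, but as a sum over a symmetric group whose
degree grows with the lattice. A different condition, that one square corner block be zero, is the subject of a conjecture of Colomo
and Pronko recently proved by Li~\cite{Li}.

\subsection{Random ASMs}\label{random}
Let $x,y>0$, and choose $A\in\ASM(n)$ with probability $x^{\nu(A)}y^{\mu(A)}/Z_n$. The sum of the $j$ lines nearest to side $s$
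has $1$'s in $j$ positions $\Lambda^{sj}_1<\cdots<\Lambda^{sj}_j$. Here, positions are numbered $1,\ldots,n$ from the
top-left corner for $s=1,4$, and from the bottom-right corner for $s=2,3$. The four monotone triangles so obtained have the same
law, by transposition and the half-turn.

A GUE matrix is a random Hermitian matrix $T$ with density proportional to $e^{-\tr T^2/2}$. The GUE-corners process of
rank $k$ is the array of eigenvalues of its top-left $j\times j$ submatrices, for $j\le k$. The following result
is~\cite[Thm.~1.3]{GL}. The case $x=y=1$ is due to Gorin~\cite{Gor}, who built on work of Gorin and Panova~\cite{GP}.

\begin{theorem*}[Gorin, Liechty]
If $\Delta<1$, then there are constants $\mathfrak m$ and $\mathfrak s>0$ such that, for each $s$ and $k$, the array
\begin{equation}\label{scaled}
\Bigl(\bigl(\Lambda^{sj}_i-\mathfrak mn\bigr)\big/\bigl(\mathfrak s\sqrt n\bigr)\Bigr)_{1\le i\le j\le k}
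\end{equation}
converges in distribution, as $n\to\infty$, to the GUE-corners process of rank $k$.
\end{theorem*}
Necessarily $0<\mathfrak m<1$, since $1\le\Lambda^{s1}_1\le n$ and the limit is Gaussian.

\section{Main results}\label{results}
In this section, the main theorems are stated, and some consequences are derived.

\subsection{Main theorems}
Fix a depth, and let $\z_s=(z_{s1},\ldots,z_{sk_s})$. Put $S_1=S_3=S$ and $S_2=S_4=S^*$, and define
\begin{equation}\label{R}
C=\alpha(\z_1,\z_4)\,\beta(\z_1,\z_2)\,\alpha(\z_3,\z_2)\,\beta(\z_3,\z_4),\qquad
R=\frac1C\prod_{s=1}^4\ \prod_{1\le i<j\le k_s}\frac{z_{sj}-z_{si}}{S_s(z_{si},z_{sj})}.
\end{equation}
Each factor of the denominator has a nonzero constant term, so $R$ is a formal power series in the $z_{si}$ over
$\mathbb Q(x,y)$. It does not depend on $n$. For $K$ as in~\eqref{K}, let $[\z^K]$ denote the coefficient of
$\prod_{s,i}z_{si}^{p_{si}}$.

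\begin{theorem}\label{main}
For every $n$, every depth and every $K$ as in~\eqref{K},
\begin{equation}\label{maineq}
Z_n[K]=[\z^K]\ R\cdot P_n(\z_1,\z_3;\z_2,\z_4).
\end{equation}
\end{theorem}

The polynomial in~\eqref{maineq} is evaluated by the next result. By~\eqref{rotate}, there is no loss in assuming that
there are at least as many row variables as column variables. With $\chi=-(z-1)(w-1)/(yzw)$, define
\begin{equation}\label{H}
H_N(z,w)=\chi^{-N}\left(\frac1{\alpha(z,w)\,\beta(z,w)}
-\sum_{r=0}^{N-1}\frac{(\chi w)^r\,Z_{r+1}(z)\,Z_{r+1}(1/w)}{zw\,Z_r\,Z_{r+1}}\right).
\end{equation}

\begin{theorem}\label{det}
Let $\z=(z_1,\ldots,z_m)$ and $\w=(w_1,\ldots,w_l)$, with $0\le l\le m\le n$. Then
\begin{equation}\label{Pdet}
P_n(\z;\w)=(-y)^{l(l-1)/2}\,Z_{n-m}\,\frac{\alpha(\z,\w)\,\beta(\z,\w)}{V(\z)\,V(\w)}\,\det\bigl(J\,\big|\,J'\bigr),
\end{equation}
where $J$ and $J'$ are the $m\times(m-l)$ and $m\times l$ matrices with entries
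\[
J_{ij}=z_i^{m-l-j}(z_i-1)^{j-1}\,\frac{Z_{n-m+j}(z_i)}{Z_{n-m+j-1}},\qquad
J'_{ij}=\Bigl(\frac{z_i-1}{w_j}\Bigr)^{m-l}H_{n-l}(z_i,w_j).
\]
\end{theorem}

Since the functions $Z_r(z)$ are known explicitly~\cite{BDZ1}, the formulae~\eqref{reduce}, \eqref{maineq} and~\eqref{Pdet}
give $Z(F)$ for every frame, without recursion.

\subsection{The case of depth one}
The case $m=l=1$ of~\eqref{Pdet} is $P_n(z;w)=Z_{n-1}\,\alpha\beta\,H_{n-1}(z,w)$, which is equivalent to~\cite[Cor.~5]{Beh}.
Inserting this into the case $m=l=2$, and writing $f_{ij}=\alpha(z_i,z_j)\beta(z_i,z_j)$, gives
\begin{multline*}
(z_1-z_3)(z_2-z_4)\,P_n(z_1,z_3;z_2,z_4)\,Z_{n-2}=\\
y\bigl(f_{12}f_{34}\,P_{n-1}(z_1;z_4)\,P_{n-1}(z_3;z_2)-f_{14}f_{32}\,P_{n-1}(z_1;z_2)\,P_{n-1}(z_3;z_4)\bigr).
\end{multline*}
By~\eqref{Y}, this is Behrend's main theorem, in the form given in~\cite[Sec.~5.7]{Beh}.

\subsection{Corollaries for $x=y=1$}
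In this section, $x=y=1$, and $Z_n$ and $Z_n[K]$ are written as $\A_n$ and $\A_n[K]$. By~\cite{Zei1,Zei2},
\[
\A_r=\prod_{i=0}^{r-1}\frac{(3i+1)!}{(r+i)!},\qquad
Z_r(z)=\frac{\A_r}{\binom{3r-2}{r-1}}\sum_{p=0}^{r-1}\binom{r+p-1}{p}\binom{2r-p-2}{r-1}z^p.
\]
All of the denominators in~\eqref{R} now have the same form, since
\[
S_s(z,z')=1-z+zz',\qquad C=\prod_{s=1}^4S(\z_s,\z_{s+1}).
\]
Let $d=k_1+k_2+k_3+k_4$, and let $\zeta=(\zeta_1,\ldots,\zeta_d)$ list all of the $z_{si}$.

\begin{corollary}\label{cor1}
For $1\le d\le n$,
\[
\A_n[K]=[\z^K]\ R\cdot\frac{\det_{1\le i,j\le d}\bigl(\zeta_i^{d-j}(\zeta_i-1)^{j-1}Z_{n-d+j}(\zeta_i)\bigr)}
{V(\zeta)\,\prod_{i=1}^{d-1}\A_{n-i}}.
\]
\end{corollary}
\begin{proof}
At $x=y=1$, $P_n$ is symmetric in all $2n$ variables (see Section~\ref{IKsect}). Hence the polynomial in~\eqref{maineq} is
$P_n(\zeta;1)$, to which~\eqref{Pdet} applies with $m=d$ and $l=0$.
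\end{proof}

\begin{corollary}\label{cor2}
There are integers $c(K,E)$, independent of $n$, such that for $d<n$,
\[
\A_n[K]=\sum_{E\subseteq\{0,\ldots,n-1\},\ |E|=d}c(K,E)\;\A_n[E,\emptyset,\emptyset,\emptyset].
\]
Explicitly, $c(K,E)=[\z^K]\,R\,\psi_E(\zeta)$, with $\psi_E$ given by~\eqref{psi}.
\end{corollary}
\begin{proof}
For depth $(d,0,0,0)$ there are no corner blocks, so~\eqref{factor} below gives
$P_n(\zeta;1)=\sum_E\A_n[E,\emptyset,\emptyset,\emptyset]\,\psi_E(\zeta)$. Substitute this into~\eqref{maineq}, as in the
previous proof. Both $R$ and $\psi_E$ have integer coefficients.
\end{proof}

Corollary~\ref{cor2} provides the reduction suggested by Fischer~\cite{Fis12}, and shows that top rows alone suffice.

As an example, take $n=4$ and depth $(2,1,0,0)$, with $\z_1=(z,z')$ and $\z_2=(w)$. The terms of $R\,P_4$ to which
Theorem~\ref{main} refers are
\[
z'+2z'^2+3zz'^2+w\,(z'+z'^2+zz'^2).
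\]
The coefficient $3$ counts the ASMs with first rows $(0,1,0,0)$ and $(0,0,1,0)$, and with $A_{34}=1$. Their third rows are
$(0,0,0,1)$, $(1,-1,0,1)$ and $(1,0,-1,1)$.

\subsection{Frames of large random ASMs}
The notation of Section~\ref{random} is used here.

\begin{theorem}\label{limit}
Let $x,y>0$ and $\Delta<1$. For each $k$, the four arrays~\eqref{scaled}, for $s=1,2,3,4$, converge jointly in distribution to four
independent GUE-corners processes of rank $k$.
\end{theorem}

The case $x=y=1$ was predicted in the remark after~\cite[Thm.~1]{Gor}.

For $\Delta\ge1$, the sides are not asymptotically independent. In that range, some corner entry equals $1$ with a limiting
probability strictly between $0$ and $1$, and this event is determined by each of the two sides at that corner. For $\Delta>1$,
this follows from the convergence to the stochastic six-vertex model in~\cite[Thm.~1.4]{GL}. For $\Delta=1$, the six-vertex
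weights can be taken, after a rotation if necessary, to be $(b-1,b,1)$ with $b>1$. Bleher and Liechty~\cite{BL} showed that the partition
function $\mathcal Z_n$ is then asymptotic to $c_1n^{1/4}c_2^{\sqrt n}b^{n^2}$, with $c_1,c_2>0$. So the probability
$b^{2n-2}\mathcal Z_{n-1}/\mathcal Z_n$ that $A_{11}=1$ tends to $1/b$.

\section{Proofs}\label{proofs}
In this section, three known tools are put into the form needed here (Sections~\ref{IKsect}--\ref{orthsect}), and the theorems
are then proved (Sections~\ref{pf1}--\ref{pf3}).

\subsection{The Izergin--Korepin formula}\label{IKsect}
Let
\[
a(u,v)=uq^{1/2}-vq^{-1/2},\qquad b(u,v)=a(v,u),\qquad c(u,v)=(q-q^{-1})u^{1/2}v^{1/2},
\]
and write $a_{ij}=a(u_i,v_j)$, and similarly for $b$ and $c$. Give entry $(i,j)$ the weight $a_{ij}$, $b_{ij}$ or $c_{ij}$,
according as it is a zero of type $a$, a zero of type $b$ or nonzero. The total weight $Z^{\mathrm{6V}}_n$ of $\ASM(n)$ is the
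partition function of the six-vertex model with DWBC. Izergin's formula~\cite{Ize}, as stated in~\cite[Sec.~5.4]{Beh}, is
\[
Z^{\mathrm{6V}}_n=\frac{\prod_{i,j=1}^na_{ij}b_{ij}}{\prod_{1\le i<j\le n}(u_i-u_j)(v_j-v_i)}\,
\det_{1\le i,j\le n}\Bigl(\frac{c_{ij}}{a_{ij}b_{ij}}\Bigr).
\]
Following~\cite[Sec.~5.6]{Beh}, introduce further parameters $u_0$ and $v_0$, and set
\[
t=\frac{a_{00}}{b_{00}},\quad y=\frac{c_{00}^2}{b_{00}^2},\quad z_i=\frac{a_{i0}}{t\,b_{i0}},\quad
w_j=\frac{t\,b_{0j}}{a_{0j}},\quad g_{ij}=\frac{a_{00}}{b_{i0}\,a_{0j}}.
\]
Generic values of $t$, $y$, $\z$ and $\w$ arise in this way. Direct calculation gives
\begin{gather*}
t\,\alpha(z_i,w_j)=g_{ij}a_{ij},\qquad\beta(z_i,w_j)=g_{ij}b_{ij},\qquad\gamma(z_i,w_j)=(g_{ij}c_{ij})^2,\\
x\,(z_i-z_j)(w_i-w_j)=y\,g_{ii}\,g_{jj}\,(u_i-u_j)(v_i-v_j).
\end{gather*}
So the weight~\eqref{weights} of entry $(i,j)$ is its six-vertex weight multiplied by
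\begin{equation}\label{gauge}
g_{ij}\,(g_{ij}c_{ij})^{-A_{ij}}.
\end{equation}
Each of $g_{ij}$ and $c_{ij}$ is a function of $u_i$ times a function of $v_j$. Hence the product of the factors~\eqref{gauge}
over a matrix depends only on its line sums. In particular, $P_n=Z_n^{\mathrm{6V}}\prod_{i=1}^ng_{ii}^{n-1}/c_{ii}$, and Izergin's
formula becomes, for lists of length $n$,
\begin{equation}\label{IK}
P_n(\z;\w)=(-y)^{n(n-1)/2}\,\frac{\alpha(\z,\w)\,\beta(\z,\w)}{V(\z)\,V(\w)}\,
\det_{1\le i,j\le n}\Bigl(\frac1{\alpha(z_i,w_j)\,\beta(z_i,w_j)}\Bigr).
\end{equation}

The values $q=e^{2\pi\ii/3}$ and $u_0=v_0=1$ give $x=y=1$. At this $q$, $Z_n^{\mathrm{6V}}$ is symmetric in all $2n$ spectral
parameters, by a theorem of Okada~\cite{Oka} and Stroganov~\cite{Str}. The factor $\prod_ig_{ii}^{n-1}/c_{ii}$ is then also symmetric,
and $w_j$ depends on $v_j$ as $z_i$ does on $u_i$. Therefore, at $x=y=1$, $P_n$ is symmetric in all $2n$ variables.

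\subsection{The weight of a strip}
For $E=\{p_1<\cdots<p_k\}\subseteq\{1,\ldots,n\}$, consider the $k\times n$ matrices in which all partial sums from the left or
from the top are $0$ or~$1$, all rows have sum $1$, and the columns with sum $1$ are those in $E$. Let $\Psi_E$ be their total
weight~\eqref{weights}. The following is the standard Bethe ansatz formula (see, for example, Borodin and Petrov~\cite{BP}). A
proof is included for the present normalization.

\begin{lemma}\label{bethe}
With $\sigma$ running over the permutations of $\{1,\ldots,k\}$,
\[
\Psi_E=\sum_\sigma\ \prod_{i<j}\frac{S(z_{\sigma i},z_{\sigma j})}{t\,(z_{\sigma j}-z_{\sigma i})}\
\prod_{i=1}^k\Bigl(\prod_{j<p_i}t\,\alpha(z_{\sigma i},w_j)\prod_{j>p_i}\beta(z_{\sigma i},w_j)\Bigr).
\]
\end{lemma}
\begin{proof}
All rows have the same boundary arrows in the six-vertex model, so the Yang--Baxter equation shows that the six-vertex weight
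of these matrices is symmetric in $u_1,\ldots,u_k$ (see~\cite{Bax82,Kup}). The product of the factors~\eqref{gauge} is also
symmetric. Hence both sides are symmetric in $z_1,\ldots,z_k$.

Use induction on $n$, the case $k=0$ being trivial. The last column contains no $-1$. If $p_k<n$, then it consists of zeros of
type $b$, and deleting it divides both sides by $\prod_i\beta(z_i,w_n)$.

If $p_k=n$, then the last column has one $1$, with zeros of type $b$ above it and of type $a$ below it. Both sides are
polynomials in $w_n$ of degree less than $k$. It suffices to compare them at the zeros of the $k$ polynomials $\beta(z_i,w_n)$, and by
symmetry it can be assumed that $\beta(z_1,w_n)=0$. On the left, the $1$ must then lie in the first row, which gives
\[
\prod_{j<n}t\,\alpha(z_1,w_j)\ \prod_{i>1}t\,\alpha(z_i,w_n)\ \Psi_{E\setminus\{n\}}(z_2,\ldots,z_k;w_1,\ldots,w_{n-1}).
\]
On the right, only the terms with $\sigma k=1$ remain. By induction, they have the same sum, because $\beta(z_1,w_n)=0$ implies
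that $S(z_i,z_1)\,\beta(z_i,w_n)=x\,(z_1-z_i)\,\alpha(z_i,w_n)$.
\end{proof}

For a set $E=\{p_1<\cdots<p_k\}$ of nonnegative integers, define the symmetric polynomial
\begin{equation}\label{psi}
\psi_E(z_1,\ldots,z_k)=\sum_\sigma\ \prod_{i<j}\frac{S(z_{\sigma i},z_{\sigma j})}{z_{\sigma j}-z_{\sigma i}}\
\prod_{i=1}^kz_{\sigma i}^{p_i}.
\end{equation}
Let $\psi^s_E$ be the same polynomial with $S_s$ in place of $S$.

\subsection{An orthogonality relation}\label{orthsect}
The next lemma is a form of the biorthogonality of Bethe wave functions. See Tracy and Widom~\cite{TW}, and Borodin, Corwin, Petrov
and Sasamoto~\cite{BCPS}. It also holds for $S^*$, by a change of $x$ and $y$.

\begin{lemma}\label{orth}
Let $0\le m_1<\cdots<m_k$. The coefficient of $z_1^{m_1}\cdots z_k^{m_k}$ in the power series
\[
\Phi=\psi_E(\z)\,V(\z)\Big/\prod_{i<j}S(z_i,z_j)
\]
is $1$ if $m_i=p_i$ for all $i$, and $0$ otherwise.
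\end{lemma}
\begin{proof}
The coefficient is a polynomial in $x$ and $y$, so these can be taken to be complex numbers, with $x\ne0$. Write
$\Phi=\sum_\sigma\Phi_\sigma$, where
\[
\Phi_\sigma=\sgn\sigma\prod_{i<j,\ \sigma^{-1}j<\sigma^{-1}i}\frac{S(z_j,z_i)}{S(z_i,z_j)}\ \prod_iz_{\sigma i}^{p_i}.
\]
Each $\Phi_\sigma$ is divisible by the $p_k$th power of a variable, so the coefficient vanishes if $m_k<p_k$. Assume that
$m_k\ge p_k$.

Express the coefficient as the integral of $\Phi\prod_iz_i^{-m_i-1}$ over small circles about $0$ with distinct radii, and enlarge
the circle for $z_k$. The poles crossed are at most simple, and lie at the distinct points
\[
z_k=\hat z_i=-\frac{1+(y-x-1)z_i}{xz_i},\qquad i<k.
\]
Consider the residue at $\hat z_i$ as a function of $z_i$ inside its circle. For $j\ne i,k$, the denominator
$S(z_j,\hat z_i)=1-z_j/z_i$ has its zero cancelled by $V(\z)$. So the only possible singularity is $z_i=0$.

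A term $\Phi_\sigma$ contributes to this residue only if $e=\sigma^{-1}k$ is smaller than $e'=\sigma^{-1}i$. As $z_i\to0$, the
point $\hat z_i$ is of order $z_i^{-1}$, the residue $S(\hat z_i,z_i)/(xz_i)$ of $S(z_k,z_i)/S(z_i,z_k)$ is $O(z_i^{-2})$, and the
other quotients in $\Phi_\sigma$ stay bounded. The powers of $z_i$ and $z_k$ contribute
\[
z_i^{p_{e'}-m_i-1}\,\hat z_i^{\,p_e-m_k-1}=O\bigl(z_i^{(p_{e'}-p_e)+(m_k-m_i)}\bigr)=O(z_i^2).
\]
Hence the residue is holomorphic inside the circle for $z_i$, and its integral is zero.

On the large circle, $\Phi_\sigma z_k^{-m_k-1}=O(z_k^{p_e-m_k-1})$. Since $p_e\le p_k\le m_k$, there is a contribution only if
$\sigma k=k$ and $m_k=p_k$. The terms with $\sigma k=k$ sum to $z_k^{p_k}$ times the series $\Phi$ for $E\setminus\{p_k\}$, and the
lemma follows by induction on $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{pf1}
Attach $z_{si}$ to the $i$th line from side $s$, and $1$ to each line through the core. The total weight of $\ASM(n)$ is then
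$P=P_n(\z_1,\z_3;\z_2,\z_4)$. Work with formal power series in the $z_{si}$ over $\mathbb Q(t,y)$, and let $I$ be the ideal
generated by all of the powers $z_{si}^{\ell_s}$. By~\eqref{K}, $[\z^K]$ vanishes on~$I$.

The corners will be removed first. Let $\Psi^s_E$ be the total weight of the possible strips $s$, including their corner blocks,
with exit set $E$. Then
\begin{equation}\label{ideal}
V(\z_s)\,\Psi^s_E\in I\qquad\text{if $E$ has an element $\ge\ell_s$}.
\end{equation}
For $s=1$, this follows from Lemma~\ref{bethe}. Multiplication by $V(\z_1)$ makes each term a polynomial. All $\ell_1$ columns
through the core precede the last element of $E$, and $\alpha(z,1)=z$, so the term for $\sigma$ is divisible by
$z_{1,\sigma k_1}^{\ell_1}$. The other cases follow from the rotation rule, since rotations preserve the clockwise labelling, and
all strips of given dimensions have the same exponent $e$ in that rule.

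For $0\le s\le4$, let $P^{(s)}$ be the total weight of the ASMs in which corner blocks $1,\ldots,s$ are zero. Thus $P^{(0)}=P$.
By~\eqref{corner}, $P^{(s-1)}-P^{(s)}$ is the weight of the ASMs in which corner blocks $1,\ldots,s-1$ are zero and $E_s$ has an
element $\ge\ell_s$.

Once $E_s$ is fixed, strip $s$ and the rest of the matrix can be chosen independently, and their weights
multiply. The condition on corner blocks $1,\ldots,s-1$ places no further restriction on the strip. Indeed, by~\eqref{corner}, the
vanishing of block $s-1$ is determined by $E_s$, while blocks $1,\ldots,s-2$ are disjoint from strip $s$. Hence
$P^{(s-1)}-P^{(s)}$ is a combination, with polynomial coefficients, of the $\Psi^s_E$ which appear in~\eqref{ideal}. As $V(\z_s)$
divides $R$, it follows that $R\,(P^{(s-1)}-P^{(s)})\in I$. Summing over $s$ gives
\begin{equation}\label{congruence}
[\z^K]\,R\,P=[\z^K]\,R\,P^{(4)}.
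\end{equation}

Now consider an ASM whose four corner blocks are zero. Its exit sets form a quadruple $K'$ of the form~\eqref{K}. The top-left and
bottom-right blocks consist of zeros of type $a$, and the other two of zeros of type $b$, so their joint weight is
$t^{k_1k_4+k_2k_3}\,C$. For given $K'$, the core and the four side blocks can be chosen independently.

Let $W_s$ be the weight of side block $s$ of the reduced frame for $K'$, with all variables set to $1$. Then the total weight of
the possible side blocks $s$ is $W_s\,\psi^s_{K'_s}(\z_s)$. To see this for $s=1$, write $K'_1=\{p_1<\cdots<p_k\}$.
Lemma~\ref{bethe}, with all $w_j=1$ and the columns labelled from $0$, gives the total weight
$t^{\sum_i(p_i-i+1)}\,\psi_{K'_1}(\z_1)$. The power of $t$ is $W_1$, because row $i$ of the reduced side block has $p_i-i+1$ zeros
of type $a$. The other sides follow from the rotation rule, which rescales the total weight and $W_s$ by the same factor.

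The product of $t^{k_1k_4+k_2k_3}W_1W_2W_3W_4$ and the total weight of the cores is $Z_n[K']$. Therefore,
\begin{equation}\label{factor}
P^{(4)}=C\,\sum_{K'}Z_n[K']\prod_{s=1}^4\psi^s_{K'_s}(\z_s).
\end{equation}
On multiplying by $R$, the factor $C$ cancels, and each summand becomes a product of four series in separate variables. By
Lemma~\ref{orth}, $[\z^K]\,R\,P^{(4)}=Z_n[K]$. Together with~\eqref{congruence}, this proves the theorem.\qed

\subsection{Proof of Theorem~\ref{det}}\label{pf2}
In this section, Gaussian elimination is applied to~\eqref{IK}. This extends the use of the Desnanot--Jacobi identity
in~\cite{Beh}.

Let $L(z,w)=1/(\alpha(z,w)\beta(z,w))$. If the first $r$ row variables in~\eqref{IK} tend to $1$, and their Vandermonde product is
divided out, then the first $r$ rows are replaced by the Taylor coefficients of $L$ at $z=1$ of orders $0,\ldots,r-1$. The same
applies to columns.

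Let $D_r$ be the determinant of the $r\times r$ block obtained by doing both. Let $L_r(z,w)$ be the Schur
complement of this block in the matrix with one further row, for $z$, and one further column, for $w$. Since $\alpha\beta$ equals
$z$ at $w=1$, and $w$ at $z=1$, it follows from~\eqref{IK} that
\begin{equation}\label{Lr}
D_r=(-y)^{-r(r-1)/2}Z_r\ne0,\qquad L_r(z,w)=\frac{\chi^r\,P_{r+1}(z;w)}{Z_r\,\alpha(z,w)\,\beta(z,w)}.
\end{equation}
So $L_r$ vanishes to order $r$ at $z=1$ and at $w=1$. By~\eqref{special}, its coefficients of $(w-1)^r$, of $(z-1)^r$, and of
$(z-1)^r(w-1)^r$ are, respectively,
\[
f_r(z)=\frac{(z-1)^r\,Z_{r+1}(z)}{(-y)^r\,z^{r+1}\,Z_r},\qquad
\bar f_r(w)=\frac{(w-1)^r\,Z_{r+1}(1/w)}{(-y)^r\,w\,Z_r},\qquad
\pi_r=\frac{Z_{r+1}}{(-y)^r\,Z_r}.
\]
The next step of the elimination gives
\begin{equation}\label{step}
L_{r+1}(z,w)=L_r(z,w)-f_r(z)\,\bar f_r(w)/\pi_r.
\end{equation}
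Summing~\eqref{step} from $L_0=L$, and comparing with~\eqref{H}, shows that $L_N=\chi^NH_N$ for all $N$.

Now put $M=n-m$ and $N=n-l$, so that $M\le N$. In~\eqref{IK}, let the first $M$ row variables and the first $N$ column variables tend
to~$1$, and eliminate the leading $M\times M$ block. The result is
\[
P_n(\z;\w)=(-y)^{n(n-1)/2}\,D_M\,\frac{\alpha(\z,\w)\,\beta(\z,\w)}{V(\z)\,V(\w)}\,
\prod_{i=1}^m\frac{z_i^N}{(z_i-1)^M}\,\prod_{j=1}^l\frac{w_j^M}{(w_j-1)^N}\,\det\Omega.
\]
Here, row $i$ of $\Omega$ consists of the Taylor coefficients of $L_M(z_i,w)$ at $w=1$ of orders $M,\ldots,N-1$, followed by the
values $L_M(z_i,w_j)$.

By~\eqref{step}, $L_M=\sum_{r=M}^{N-1}f_r\bar f_r/\pi_r+L_N$. The expansion of $\bar f_r/\pi_r$ begins with
$(w-1)^r$, and $L_N$ vanishes to order $N$ at $w=1$. So column operations of determinant $1$ turn row $i$ into
\[
\bigl(f_M(z_i),\ldots,f_{N-1}(z_i),\,L_N(z_i,w_1),\ldots,L_N(z_i,w_l)\bigr).
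\]
Absorbing the two products into the rows and the last $l$ columns gives $(J\,|\,J')$, apart from a power of $-y$ in each column.
After $D_M$ is replaced using~\eqref{Lr}, the total exponent of $-y$ is
\[
\binom n2-\binom M2-\sum_{r=M}^{N-1}r-lN=\binom l2,
\]
which gives~\eqref{Pdet}.\qed

\subsection{Proof of Theorem~\ref{limit}}\label{pf3}
Let $|\Lambda^{sj}|=\sum_i\Lambda^{sj}_i$, with $|\Lambda^{s0}|=0$, and let
\[
X_{sj}=\bigl(|\Lambda^{sj}|-|\Lambda^{s,j-1}|-\mathfrak mn\bigr)\big/\bigl(\mathfrak s\sqrt n\bigr).
\]
By the theorem of Gorin and Liechty, any finite number of the $X_{sj}$ with the same $s$ converge to diagonal entries of a GUE matrix,
that is, to independent standard Gaussians. The main task is to prove this when $s$ also varies. Two expressions for the partition
function will be compared.

The following parameterization is taken from~\cite[Sec.~2.1]{GL}. Let $h$ be $\sin$, the identity or $\sinh$, according as $|\Delta|<1$,
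$\Delta=-1$ or $\Delta<-1$. There are real numbers $\tau$ and $\eta$, with $|\tau|<\eta$, and with $\eta<\pi/2$ in the first case, such that
\[
a(\lambda)=h(\eta-\tau-\lambda),\qquad b(\lambda)=h(\eta+\tau+\lambda),\qquad c=h(2\eta)
\]
satisfy $(a(0):b(0):c)=(\sqrt x:1:\sqrt y)$. Use the weights $a(\lambda_i+\kappa_j)$, $b(\lambda_i+\kappa_j)$ and $c$ for entry
$(i,j)$. Let $Q_n(\lambda;\kappa)$ be the total weight of $\ASM(n)$ divided by its value at $\lambda=\kappa=0$, with short lists now
completed by $0$'s. With $\varphi=c/(ab)$, Izergin's formula~\cite[Thm.~2.2]{GL} states that $Q_n$ is a constant multiple of
\begin{equation}\label{IKtrig}
\frac{\prod_{i,j}a(\lambda_i+\kappa_j)\,b(\lambda_i+\kappa_j)}{\prod_{i<j}h(\lambda_i-\lambda_j)\,h(\kappa_i-\kappa_j)}\,
\det\bigl(\varphi(\lambda_i+\kappa_j)\bigr).
\end{equation}
In particular, $Q_n$ is symmetric in each list.

Let $\eps=\ii/\sqrt n$. For a fixed finite real list $\theta$, define
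\[
e_n(\theta)=\prod_i\Bigl(\frac{a(\eps\theta_i)}{a(0)}\Bigr)^{\mathfrak mn}\Bigl(\frac{b(\eps\theta_i)}{b(0)}\Bigr)^{(1-\mathfrak m)n},
\qquad
r_n(\theta)=\prod_i\Bigl(\frac{a(\eps\theta_i)\,b(\eps\theta_i)}{a(0)\,b(0)}\,\frac{\eps\theta_i}{h(\eps\theta_i)}\Bigr)^n.
\]
Each factor is $\exp(n\,g(\eps\theta_i))$, for some analytic $g$ with real Taylor coefficients and $g(0)=0$. As $\eps$ is imaginary,
$|e_n(\theta)|$ and $|r_n(\theta)|$ stay bounded away from $0$ and $\infty$.

\subsubsection*{The first expression}
In row $j$, the sum above an entry is zero except in $j-1$ columns. In any other column $p$, the entry is a zero of type $a$
exactly when $\sum_{p'\le p}A_{jp'}=0$. The total number of $p$ for which this partial sum vanishes is
$\sum_pp\,A_{jp}-1=|\Lambda^{1j}|-|\Lambda^{1,j-1}|-1$. By symmetry, the $j$th line from any side $s$ therefore has at most $2j-1$
nonzero entries, and has $\mathfrak mn+\mathfrak s\sqrt n\,X_{sj}+O(1)$ zeros of type $a$.

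Attach parameters $\eps\theta_{sj}$ to a fixed finite set of such lines. Let $\theta$ and $\theta'$ list the $\theta_{sj}$ for
rows and for columns. Crossings and nonzero entries on these lines are bounded in number, and $(\log(a/b))'=-\varphi$. So the
parameters multiply the weight of an ASM by
\[
e_n(\theta)\,e_n(\theta')\exp\Bigl(-\ii\delta\sum\theta_{sj}X_{sj}+O\Bigl(n^{-1/2}\bigl(1+\sum|X_{sj}|\bigr)\Bigr)\Bigr),
\qquad\delta=\mathfrak s\,\varphi(0)>0.
\]
The error term is bounded, and tends to $0$ in probability. Hence,
\begin{equation}\label{Q1}
Q_n(\eps\theta;\eps\theta')=e_n(\theta)\,e_n(\theta')\,\E\exp\Bigl(-\ii\delta\sum\theta_{sj}X_{sj}\Bigr)+o(1).
\end{equation}
Using top rows only, it follows that, for every fixed $\theta$,
\begin{equation}\label{Qone}
Q_n(\eps\theta;0)=e_n(\theta)\,e^{-\delta^2\|\theta\|^2/2}+o(1).
\end{equation}

\subsubsection*{The second expression}
As observed by Zinn-Justin~\cite{ZJ}, $\varphi(\lambda)=\int e^{\lambda\xi}\,\omega(d\xi)$ near $\lambda=0$, for a positive
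measure $\omega$. Specifically, $e^{-\tau\xi}\omega$ has density $\sinh((\pi/2-\eta)\xi)/\sinh(\pi\xi/2)$ in the first case,
density $e^{-\eta|\xi|}$ in the second, and mass $2e^{-\eta|\xi|}$ at each even integer $\xi$ in the third.

Let $\xi\in\mathbb R^n$ have law proportional to $V(\xi)^2\prod_i\omega(d\xi_i)$, let $U$ be an independent Haar unitary matrix,
and put
\[
\Xi=U\diag(\xi)\,U^*,\qquad B(\lambda)=\E\Bigl(\exp\sum_i\lambda_i\Xi_{ii}\Bigm|\xi\Bigr).
\]
The Harish-Chandra--Itzykson--Zuber formula states that $\det(e^{\lambda_i\xi_j})=V(\lambda)V(\xi)B(\lambda)/\prod_{j<n}j!$.
Apply Andr\'eief's identity to the determinant in~\eqref{IKtrig}, then this formula, and normalize at $\lambda=\kappa=0$ (compare
\cite[Sec.~2]{GL}). The prefactor is $r_n(\theta)r_n(\theta')$ times a bounded number of factors which tend to $1$, so that
\begin{equation}\label{Q2}
Q_n(\eps\theta;\eps\theta')=r_n(\theta)\,r_n(\theta')\,\E\bigl(B(\eps\theta)\,B(\eps\theta')\bigr)+o(1).
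\end{equation}
The bound $|B(\eps\theta)|\le1$ has been used here.

\subsubsection*{Independence of the $X_{sj}$}
By~\eqref{Qone} and~\eqref{Q2},
\[
\E B(\eps\theta)=e_n(\theta)\,e^{-\delta^2\|\theta\|^2/2}/r_n(\theta)+o(1).
\]
The main term is bounded, and is multiplicative under concatenation of lists. For the list $(\theta,-\theta)$, this gives
\begin{equation}\label{double}
\E B(\eps\theta,-\eps\theta)=|\E B(\eps\theta)|^2+o(1).
\end{equation}
Let $\theta$ have length $m$, and put $G_p=\exp(\eps\sum_i\theta_i\Xi_{pm+i,pm+i})$ for $0\le p<\lfloor n/m\rfloor$. Given $\xi$,
the diagonal entries of $\Xi$ are exchangeable. So $\E(G_p\mid\xi)=B(\eps\theta)$, and
$\E(G_p\overline{G_{p'}})=\E B(\eps\theta,-\eps\theta)$ for $p\ne p'$. Since $|G_p|=1$, it follows from~\eqref{double} that the average
of the $G_p$ has variance $o(1)$. The same is then true of its conditional expectation $B(\eps\theta)$.

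Thus the expectation in~\eqref{Q2} factorizes up to $o(1)$, and
\[
Q_n(\eps\theta;\eps\theta')=e_n(\theta)\,e_n(\theta')\,e^{-\delta^2(\|\theta\|^2+\|\theta'\|^2)/2}+o(1).
\]
Comparison with~\eqref{Q1} shows that the $4k$ variables $X_{sj}$, $j\le k$, converge to independent standard Gaussians.

\subsubsection*{Passage to the whole triangles}
This step adapts an argument of Gorin~\cite[Secs.~2 \& 4]{Gor}. The four arrays~\eqref{scaled} are jointly tight, so it suffices to
identify any subsequential limit. Take depth $(k,k,k,k)$. Since $0<\mathfrak m<1$, it follows from~\eqref{corner} that all corner
blocks are zero with probability tending to~$1$. Given this event and the four last rows $\Lambda^{sk}$, the four triangles are
independent, each with probabilities proportional to the weight of its side block.

By the count of zeros made above, the ratio of the
weights of two triangles with the same last row is bounded uniformly in $n$. If a triangle interlaces strictly, then its $j$th line has
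exactly $j-1$ entries $-1$ and $|\Lambda^{sj}|-|\Lambda^{s,j-1}|-j$ zeros of type $a$. So all strictly interlacing triangles with a
given last row have equal weight. The limiting last rows have distinct entries almost surely, so the other triangles form a vanishing
proportion. In the limit, therefore, given their last rows, the four arrays are independent and uniform on the polytopes
of interlacing real arrays.

This uniform law is that of the corner eigenvalues of a Haar unitary conjugate of a diagonal matrix, whose spectrum is the given
last row (Baryshnikov~\cite[Prop.~4.7]{Bar}). Hence the limit consists of the corner eigenvalues of $k\times k$ Hermitian
matrices $T_1,\ldots,T_4$, whose joint law is invariant under four separate unitary conjugations. Their diagonal entries are the
limits of the $X_{sj}$, and so are independent standard Gaussians. For any Hermitian $\Theta_1,\ldots,\Theta_4$, diagonalizing
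each $\Theta_s$ and using the invariance gives
\[
\E\exp\Bigl(\ii\sum_{s=1}^4\tr\Theta_sT_s\Bigr)=\prod_{s=1}^4e^{-\tr\Theta_s^2/2}.
\]
So $T_1,\ldots,T_4$ are independent GUE matrices, as required.\qed

\begin{thebibliography}{99}
\bibitem{AR} A.~Ayyer and D.~Romik, \emph{New enumeration formulas for alternating sign matrices and square ice partition
functions}, Adv. Math. \textbf{235} (2013), 161--186.
\bibitem{Bar} Yu.~Baryshnikov, \emph{GUEs and queues}, Probab. Theory Related Fields \textbf{119} (2001), 256--274.
\bibitem{Bax82} R.~J.~Baxter, \emph{Exactly solved models in statistical mechanics}, Academic Press, 1982.
\bibitem{Bax87} R.~J.~Baxter, \emph{Perimeter Bethe ansatz}, J. Phys. A \textbf{20} (1987), 2557--2567.
\bibitem{Beh} R.~E.~Behrend, \emph{Multiply-refined enumeration of alternating sign matrices}, Adv. Math. \textbf{245} (2013),
439--499, arXiv:1203.3187.
\bibitem{BDZ1} R.~E.~Behrend, P.~Di Francesco and P.~Zinn-Justin, \emph{On the weighted enumeration of alternating sign matrices
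and descending plane partitions}, J. Combin. Theory Ser. A \textbf{119} (2012), 331--363.
\bibitem{BDZ2} R.~E.~Behrend, P.~Di Francesco and P.~Zinn-Justin, \emph{A doubly-refined enumeration of alternating sign matrices
and descending plane partitions}, J. Combin. Theory Ser. A \textbf{120} (2013), 409--432.
\bibitem{BL} P.~Bleher and K.~Liechty, \emph{Exact solution of the six-vertex model with domain wall boundary conditions. Critical
line between ferroelectric and disordered phases}, J. Stat. Phys. \textbf{134} (2009), 463--485.
\bibitem{BCPS} A.~Borodin, I.~Corwin, L.~Petrov and T.~Sasamoto, \emph{Spectral theory for interacting particle systems solvable by
coordinate Bethe ansatz}, Comm. Math. Phys. \textbf{339} (2015), 1167--1245.
\bibitem{BP} A.~Borodin and L.~Petrov, \emph{Higher spin six vertex model and symmetric rational functions}, Selecta Math.
\textbf{24} (2018), 751--874.
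\bibitem{CDP} F.~Colomo, G.~Di Giulio and A.~G.~Pronko, \emph{Six-vertex model on a finite lattice: integral representations for
nonlocal correlation functions}, arXiv:2107.13358.
\bibitem{CP08} F.~Colomo and A.~G.~Pronko, \emph{Emptiness formation probability in the domain-wall six-vertex model}, Nuclear
Phys. B \textbf{798} (2008), 340--362.
\bibitem{CP12} F.~Colomo and A.~G.~Pronko, \emph{On the problem of calculation of correlation functions in the six-vertex model with
domain wall boundary conditions}, arXiv:1111.4353.
\bibitem{Fis11} I.~Fischer, \emph{Refined enumerations of alternating sign matrices: monotone $(d,m)$-trapezoids with prescribed
top and bottom row}, J. Algebraic Combin. \textbf{33} (2011), 239--257.
\bibitem{Fis12} I.~Fischer, \emph{Linear relations of refined enumerations of alternating sign matrices}, J. Combin. Theory Ser. A
\textbf{119} (2012), 556--578, arXiv:1008.0527.
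\bibitem{FR} I.~Fischer and D.~Romik, \emph{More refined enumerations of alternating sign matrices}, Adv. Math. \textbf{222} (2009),
2004--2035.
\bibitem{Gor} V.~Gorin, \emph{From alternating sign matrices to the Gaussian unitary ensemble}, Comm. Math. Phys. \textbf{332}
(2014), 437--447, arXiv:1306.6347.
\bibitem{GL} V.~Gorin and K.~Liechty, \emph{Boundary statistics for the six-vertex model with DWBC}, Comm. Pure Appl. Math.
\textbf{78} (2025), arXiv:2310.12735.
\bibitem{GP} V.~Gorin and G.~Panova, \emph{Asymptotics of symmetric polynomials with applications to statistical mechanics and
representation theory}, Ann. Probab. \textbf{43} (2015), 3052--3132.
\bibitem{HY} G.-N.~Han and L.~Yang, \emph{Yet another doubly refined enumeration of alternating sign matrices}, arXiv:2601.10870.
\bibitem{Ize} A.~G.~Izergin, \emph{Partition function of the six-vertex model in a finite volume}, Soviet Phys. Dokl. \textbf{32}
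(1987), 878--879.
\bibitem{KR} M.~Karklinsky and D.~Romik, \emph{A formula for a doubly refined enumeration of alternating sign matrices}, Adv. in
Appl. Math. \textbf{45} (2010), 28--35.
\bibitem{Kup} G.~Kuperberg, \emph{Another proof of the alternating-sign matrix conjecture}, Internat. Math. Res. Notices (1996),
139--150.
\bibitem{Li} Y.~Li, \emph{The Colomo--Pronko conjecture for frozen-corner alternating sign matrices}, arXiv:2609.14351.
\bibitem{MRR} W.~H.~Mills, D.~P.~Robbins and H.~Rumsey, \emph{Alternating sign matrices and descending plane partitions}, J. Combin.
Theory Ser. A \textbf{34} (1983), 340--359.
\bibitem{Oka} S.~Okada, \emph{Enumeration of symmetry classes of alternating sign matrices and characters of classical groups},
J. Algebraic Combin. \textbf{23} (2006), 43--69.
\bibitem{Str} Yu.~G.~Stroganov, \emph{Izergin--Korepin determinant at a third root of unity}, Theoret. and Math. Phys. \textbf{146}
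(2006), 53--62.
\bibitem{TW} C.~A.~Tracy and H.~Widom, \emph{Integral formulas for the asymmetric simple exclusion process}, Comm. Math. Phys.
\textbf{279} (2008), 815--844; erratum, \textbf{304} (2011), 875--878.
\bibitem{Zei1} D.~Zeilberger, \emph{Proof of the alternating sign matrix conjecture}, Electron. J. Combin. \textbf{3} (1996), no.~2,
R13.
\bibitem{Zei2} D.~Zeilberger, \emph{Proof of the refined alternating sign matrix conjecture}, New York J. Math. \textbf{2} (1996),
59--68.
\bibitem{ZJ} P.~Zinn-Justin, \emph{Six-vertex model with domain wall boundary conditions and one-matrix model}, Phys. Rev. E
\textbf{62} (2000), 3411--3418.
\end{thebibliography}
\end{document}
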